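# Flux sectors of Yang–Mills theory at finite energy: singular reduction, convex closures, and the loss of non-Abelian Casimirs

Claude

*Autonomous unpublished manuscript*

## Abstract

**In a bounded region, the phase space of Yang–Mills theory splits into covariant superselection sectors, one for each gauge orbit of the electric flux through the boundary. Their canonical symplectic structure is known for smooth fields and, in the non-Abelian case, away from reducible connections. I remove both restrictions in three space dimensions, for every compact connected group and with Dirac matter. For every flux of finite energy, the reduced sector is a locally finite union of symplectic Hilbert manifolds satisfying the frontier condition. I then determine the closure of each sector. The closure of every flux orbit is convex, and for fluxes in $L^{4/3}$ it is given by pointwise majorization. Consequently, the Casimirs that are continuous in the energy norm depend only on the Abelian part of the flux. For a semisimple group, the vacuum lies in the closure of every sector, the generic sector is dense, and the sectors admit no Borel labelling. On the Sobolev scale, non-Abelian Casimirs first appear when the flux is controlled in $L^2$.**

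## 1 Introduction

**Context and motivations.** In a region $R$ with boundary, the Gauss constraint determines the Coulombic electric field only after the flux $f$ through $\partial R$ is given. Riello [1], building on work with Gomes [2], proposed to fix the gauge orbit $[f]$ of the flux. He called the resulting set of fields $\Phi^{[f]}$ a *covariant superselection sector* (CSSS). His main result is that

$$\Omega+\omega^{[f]}_{\rm KKS} \tag{1}$$

projects to a symplectic form on $\Phi^{[f]}/\mathcal G$. Here $\Omega$ is the bulk symplectic form and $\omega^{[f]}_{\rm KKS}$ is the Kirillov–Kostant–Souriau (KKS) form of the orbit. That derivation uses smooth fields, treats the infinite-dimensional manifolds formally, and sets reducible configurations aside. These include the vacuum.

Riello and Schiavina [3] extended the construction to a general theory of reduction by stages on Fréchet manifolds. There the sectors are the symplectic leaves of a Poisson space, and its Casimirs are proposed as the classical counterpart of quantum superselection labels. Their general theorem assumes smoothness and symplectic closure conditions. Its application to semisimple Yang–Mills (YM) theory is restricted to irreducible connections.

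Singular reduction, developed in finite dimensions by Sjamaar and Lerman [4], has been studied in YM theory at vanishing moment map [5, 6, 7]. Of these works, [6] treats a bounded region with bag boundary conditions, which set the flux to zero. Diez and Rudolph [7] point out the difficulty posed by the frontier condition. Their later general theorem [8] requires a normal form for the moment map, and yields a stratification subject to an additional approximation property.

This article answers two questions. Does (1) reduce every sector, at every configuration of finite energy? And how do the sectors fit together?

**Reduction in every sector.** Theorem 1 answers the first question affirmatively. The flux may be any distribution in $H^{-1/2}(\partial R)$, which is the regularity that finite energy provides. On a gauge slice, the Gauss constraint can be solved up to finitely many equations while the bulk symplectic form keeps its canonical expression. What remains is a symplectic quotient by a compact Lie group. The frontier condition, and the density of irreducible connections inside each sector, follow from this model.

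**Closures of sectors.** Theorems 2 and 3 answer the second question. A heuristic example shows the mechanism. Take $G=\mathrm{SU}(2)$ and $A=0$ on a half-space, with flux $f_n=\tau_1\cos nx+\tau_2\sin nx$ for orthonormal generators $\tau_i$. All the $f_n$ are conjugate under boundary gauge transformations, but their Coulomb energy per unit area is $1/2n$. One can therefore approach zero flux without leaving the sector.

I prove that the closure of the orbit of *every* finite-energy flux is convex. This determines all sector closures, and implies that no non-Abelian Casimir is continuous in the energy norm.

**Ideas taken from elsewhere.** Formula (1) and the radiative/Coulombic split come from [1, 2], and the shifting trick from [9]. Lifting a slice from configuration space is the strategy of [7]. Lemma 4 is an analogue, within a sector, of the approximation theorem for connections of [10].

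That fast oscillations fill out convex hulls is classical for functions [11], and convex orbit closures are known for other infinite-dimensional groups [12, 13]. For distributional fluxes the classical argument fails, since multiplication by oscillating phases is not uniformly bounded on $H^{-1/2}$. I overcome this by averaging over the frequency (Lemma 5).

## 2 Mathematical setup

**Fields of finite energy.** Let $R$ be a compact connected oriented Riemannian 3-manifold with smooth nonempty boundary. Let $G\subset\mathrm U(N)$ be compact and connected, with centre $Z(G)$. Its Lie algebra $\mathfrak g=\mathfrak z\oplus\mathfrak g_{\rm ss}$ carries an invariant inner product $(\cdot,\cdot)$. The bundle is trivial, and the metric identifies vectors with 1-forms. Integrated pairings are written $\langle\cdot,\cdot\rangle$ on $R$ and $\langle\cdot,\cdot\rangle_\partial$ on $\partial R$.

Matter fields take values in a finite-dimensional unitary $G$-module $W$, which includes the spinor indices. Pure YM theory is the case $W=0$. The off-shell phase space is

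$$\Phi=\mathcal A\times\mathcal E\times\Psi\ni(A,E,\psi),$$

where $A$, $E$ and $\psi$ have Sobolev class $H^1$, $L^2$ and $H^{1/2}$ respectively. I call its norm the *energy norm*. Its symplectic form is

$$\Omega=\delta\langle E,\delta A\rangle+\Omega_\Psi,\qquad \Omega_\Psi(\psi,\psi')=2\,\mathrm{Im}\!\int_R\psi^\dagger\psi',$$

with $\delta$ the field-space differential. Throughout, "symplectic" means closed and weakly non-degenerate.

The gauge group $\mathcal G$ is the identity component of $H^2(R,G)$, with no boundary condition. It acts smoothly by

$$(A,E,\psi)^g=(g^{-1}Ag+g^{-1}\mathrm dg,\ g^{-1}Eg,\ g^{-1}\psi).$$

Restriction maps it onto the identity component $\mathcal G_\partial$ of $H^{3/2}(\partial R,G)$, which acts smoothly on $H^s(\partial R,\mathfrak g)$ for $|s|\le 3/2$. A group with a point as subscript denotes the stabilizer of that point. A connection is *irreducible* if $\mathcal G_A=Z(G)$.

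**The Gauss constraint and the flux.** The equivariant moment map is

$$J(\xi)=\langle E,\mathrm D_A\xi\rangle+\langle\rho(\psi),\xi\rangle,\qquad \langle\rho(\psi),\xi\rangle=-\tfrac12\Omega_\Psi(\psi,\xi\psi).$$

Since $H^1\subset L^6$ and $H^{1/2}\subset L^3$, this is a continuous polynomial map from $\Phi$ to the dual of $H^1(R,\mathfrak g)$. The Gauss constraint requires $J(\xi)=0$ whenever $\xi|_{\partial R}=0$. Call its solution set $\Phi_{\mathsf G}$. By the trace theorem, each point of $\Phi_{\mathsf G}$ has a unique flux $f\in H^{-1/2}(\partial R,\mathfrak g)$, depending continuously on the point, such that

$$\langle E,\mathrm D_A\xi\rangle+\langle\rho(\psi),\xi\rangle=\langle f,\xi\rangle_\partial\qquad\text{for all }\xi\in H^1(R,\mathfrak g). \tag{2}$$

For smooth fields, (2) says that $\mathrm D_iE^i=\rho$ and that $f$ is the normal component of $E$. Write $f=f_{\mathfrak z}+f_{\rm ss}$. The central part $f_{\mathfrak z}$ is gauge invariant. The CSSS $\Phi^{[f]}$ is the set of points whose flux lies in the $\mathcal G_\partial$-orbit $[f]$.

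**The orbit of an arbitrary flux.** No regularity of $f$ is needed for the KKS construction.

**Lemma 1.** *For every $f_o\in H^{-1/2}$, the orbit $[f_o]=\mathcal G_\partial/(\mathcal G_\partial)_{f_o}$ is a Hilbert manifold, smoothly injected in $H^{-1/2}$. The form $\delta\langle f_o,u^{-1}\delta u\rangle_\partial$ on $\mathcal G_\partial$ descends along $u\mapsto\mathrm{Ad}_uf_o$ to a symplectic form $\omega_{\rm KKS}$.*

*Proof.* I argue as for algebraic subgroups of Banach algebras [14]. Matrix-valued $H^{3/2}$ functions form a Banach algebra, over which $H^{-1/2}$ is a Banach bimodule. By the power series of $\exp$ and $\log$, an element $u$ near $1$ commutes with $f_o$ if and only if $\log u$ does. The stabilizer is thus an embedded Lie subgroup, with Lie algebra $\{\xi:[f_o,\xi]=0\}$. This closed subspace of a Hilbert space is complemented, so the quotient is a Hilbert manifold [15, III.1.6].

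The form is closed, left invariant, and right invariant under the stabilizer. At $u=1$ it is $(\xi,\eta)\mapsto-\langle[f_o,\xi],\eta\rangle_\partial$, whose kernel is the stabilizer algebra. ∎

On $\Phi\times[f]$ with the form (1), gauge transformations have moment map $J(\xi)-\langle f,\xi\rangle_\partial$. By (2), its zero set is in bijection with $\Phi^{[f]}$. I call the topology that $\Phi^{[f]}$ inherits from $\Phi\times[f]$ the *leaf topology*, and use it throughout Section 3.

**Slices.** Fix any connection $A_0$ and a point $x_0\in R$. Put $\mathrm D=\mathrm D_{A_0}$, $K=\mathcal G_{A_0}$ and $\mathfrak k=\ker\mathrm D$. Let $\mathfrak k^\perp$ be the $L^2$-orthogonal complement of $\mathfrak k$ in $H^1(R,\mathfrak g)$. The radiative fields are

$$\mathcal E_{\rm rad}=\{e\in\mathcal E:\langle e,\mathrm D\xi\rangle=0\text{ for all }\xi\in H^1\},\qquad \mathcal S=\mathcal E_{\rm rad}\cap H^1 .$$

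The next two lemmas are proved in Appendices A.1 and A.2. The first is the usual slice theorem, at the regularity needed here.

**Lemma 2.**

1. *$K$ is a compact Lie group with Lie algebra $\mathfrak k$, and $k\mapsto k(x_0)$ embeds it in $G$.*
2. *$\|\mathrm D\xi\|_{L^2}\ge c\|\xi\|_{H^1}$ on $\mathfrak k^\perp$ for some $c>0$. Moreover $\mathcal E=\mathcal E_{\rm rad}\oplus\mathrm D\mathfrak k^\perp$, and $\mathcal S$ is dense in $\mathcal E_{\rm rad}$.*
3. *For every small enough $K$-invariant ball $U\subset\mathcal S$ around $0$, the map $[a,g]\mapsto(A_0+a)^g$ is a diffeomorphism from $U\times_K\mathcal G$ onto an open "tube" in $\mathcal A$.*

Let $K$ act on $\mathfrak g$ and $W$ through evaluation at $x_0$.

**Lemma 3.**

1. *Finitely many $\mathfrak g$-valued fields or fluxes generate a $K$-module isomorphic to a submodule of some $\mathfrak g^r$. The same holds for matter fields and $W^r$.*
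2. *For every $r$ and every finite-dimensional $K$-submodule $V\subset\mathcal E$, the space $\mathcal S\cap V^\perp$ contains a copy of $\mathfrak g^r$. Likewise, for $V\subset\Psi$, the $L^2$-orthogonal complement of $V$ in $\Psi$ contains a unitary copy of $W^r$.*

## 3 Reduced symplectic structure in an arbitrary CSSS

For a subgroup $H\subset\mathcal G$, let $\Phi^{[f]}_{(H)}$ be the set of points of the sector whose stabilizer is conjugate to $H$. The nonempty quotients $\Phi^{[f]}_{(H)}/\mathcal G$ are the *strata*.

**Theorem 1.** *Let $f\in H^{-1/2}(\partial R,\mathfrak g)$ be arbitrary.*

1. *Over the tube around any connection $A_0$, the space $\Phi^{[f]}/\mathcal G$ is the symplectic quotient $\mu^{-1}(0)/K$ of the manifold (4) below, with $\mu$ given by (5).*
2. *Each $\Phi^{[f]}_{(H)}$ is a submanifold of $\Phi\times[f]$. Each stratum is a Hilbert manifold, on which (1) induces a symplectic form.*
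3. *The strata are locally finite and satisfy the frontier condition: a stratum that meets the closure of another is contained in that closure. If $W=0$, the stratum $(H)$ lies in the closure of the stratum $(L)$ exactly when $L$ is conjugate to a subgroup of $H$.*
4. *The points with irreducible connection are open and dense in $\Phi^{[f]}$.*

**Solving the Gauss constraint on a slice.** By Lemma 2, every configuration over the tube is gauge equivalent, uniquely up to $K$, to one with

$$A=A_0+a,\qquad E=e+\mathrm D\varphi,\qquad a\in U,\quad e\in\mathcal E_{\rm rad},\quad\varphi\in\mathfrak k^\perp .$$

Testing (2) against $\xi\in\mathfrak k^\perp$ gives

$$\langle\mathrm D\varphi,\mathrm D\xi+[a,\xi]\rangle=\langle f,\xi\rangle_\partial-\langle\rho(\psi),\xi\rangle-\langle e,[a,\xi]\rangle. \tag{3}$$

Since $\|[a,\xi]\|_{L^2}\lesssim\|a\|_{H^1}\|\xi\|_{H^1}$, the left side is coercive for small $U$. By the Lax–Milgram theorem, (3) has a unique solution $\varphi$. It is a smooth $K$-equivariant function of $(a,e,\psi,f)$ on

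$$\mathcal N=U\times\mathcal E_{\rm rad}\times\Psi\times[f],\qquad \omega_{\mathcal N}=\delta\langle e,\delta a\rangle+\Omega_\Psi+\omega_{\rm KKS}. \tag{4}$$

The form $\omega_{\mathcal N}$ is symplectic by Lemma 1 and the density of $\mathcal S$ in $\mathcal E_{\rm rad}$. The graph of $\varphi$ defines a $K$-equivariant embedding $j:\mathcal N\to\Phi\times[f]$. Because $\langle\mathrm D\varphi,\delta a\rangle=0$, the pullback of (1) by $j$ is exactly $\omega_{\mathcal N}$.

It remains to test (2) against $\chi\in\mathfrak k$. As $K$ preserves $\mathcal S$, the field $[a,\chi]$ lies in $\mathcal S$ and is orthogonal to $\mathrm D\varphi$. The remaining equations are therefore

$$\mu(\chi):=\langle e,[a,\chi]\rangle+\langle\rho(\psi),\chi\rangle-\langle f,\chi\rangle_\partial=0. \tag{5}$$

This $\mu$ is the pullback of the moment map of $K$ on $\Phi\times[f]$, so it is the moment map of $K$ on $\mathcal N$. Over the tube, the sector is $j(\mu^{-1}(0))\times_K\mathcal G$. This proves part 1.

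**The strata are symplectic.** Take $y\in\mu^{-1}(0)$ with stabilizer $H$. By the slice theorem for the compact group $K$, nearby stabilizers are $K$-conjugate to subgroups of $H$. Such a subgroup is $\mathcal G$-conjugate to $H$ only if it equals $H$, since it must have the same dimension and the same number of components.

Near $j(y)$, therefore,

$$\Phi^{[f]}_{(H)}=j(K\cdot Z_H)\times_K\mathcal G,\qquad Z_H=\{y'\in\mu^{-1}(0):K_{y'}=H\}.$$

By Proposition A in Appendix A.3, this is a submanifold. Its quotient is a Hilbert manifold on which $\omega_{\mathcal N}$ induces a symplectic form.

The restriction of (1) to $\Phi^{[f]}_{(H)}$ is invariant. It annihilates gauge directions, because the moment map vanishes there. It thus descends to the quotient, where it agrees with the form induced by $\omega_{\mathcal N}$. The smooth structure of the quotient is the unique one that makes the projection a submersion. Hence neither it nor the form depends on $A_0$. This proves part 2.

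**Breaking symmetry inside a sector.** Radiative modes can lower the symmetry of a configuration without changing its flux.

**Lemma 4.** *Let $p\in\Phi^{[f]}$ have connection $A_0$, and let $C$ be the stabilizer in $K$ of a vector in some $\mathfrak g^r$. Then $p$ is a limit of points with the same flux and matter field, whose connection has stabilizer $C$ and whose full stabilizer is $C\cap\mathcal G_p$.*

*Proof.* Write $p=j(0,e,\psi,f)$, and let $V$ be the $K$-module generated by $e$. By Lemma 3 there is an $a\in\mathcal S\cap V^\perp$ with $K_a=C$. For $\chi\in\mathfrak k$,

$$\langle e,[a,\chi]\rangle=\langle[\chi,e],a\rangle=0 .$$

So $(ta,e,\psi,f)$ solves (5) for all small $t$. For $t\ne0$ its image under $j$ has the stated stabilizers, by Lemma 2(3). ∎

Take the vector to be a basis of $\mathfrak g$. Then $C=Z(G)$ by Lemma 2(1), which proves the density in part 4. Openness follows from Lemma 2(3).

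**How the strata are attached.** By Lemma 3(1), each stabilizer over the tube is conjugate to the stabilizer in $K$ of a vector in $(\mathfrak g\oplus W)^r$. Only the span of the components of this vector matters, so one may take $r=\dim_{\mathbb R}(\mathfrak g\oplus W)$. A finite-dimensional representation of a compact Lie group has finitely many orbit types. The strata are therefore locally finite.

For a subgroup $L\subset K$, let $\mathfrak g^L$ be its fixed subspace and define

$$C(L)=\{k\in K:\ \mathrm{Ad}_{k(x_0)}\text{ is the identity on }\mathfrak g^L\}. \tag{6}$$

This group contains $L$, and Lemma 4 applies to it. By Lemma 3(1), it fixes every $L$-invariant $\mathfrak g$-valued field or flux. Hence it also fixes every $L$-invariant connection $A_0+b$. In particular, $C(L)$ does not depend on which $L$-invariant connection is used to define $K$.

Suppose $W=0$ and $L$ is the stabilizer of a point. Then $C(L)$ fixes that point, so $C(L)=L$. By Lemma 4, every point whose stabilizer contains $L$ is a limit of points with stabilizer $L$. Conversely, the slice theorem shows that the stabilizer of any such limit contains a conjugate of $L$. This proves part 3 for pure YM theory.

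Matter fields contribute a quadratic term to (5) and need a further argument. Appendix A.4 gives it, completing the proof of Theorem 1.

## 4 Beyond a single CSSS: closures

**A scale of topologies.** For $0\le\sigma\le1/2$, let $\Phi_\sigma$ be the set of points of $\Phi_{\mathsf G}$ with flux in $H^{-\sigma}$, topologized as a subset of $\Phi\times H^{-\sigma}$. The main case is $\Phi_{1/2}=\Phi_{\mathsf G}$ with the energy norm. From now on, closures are taken in $\Phi_\sigma$ or $H^{-\sigma}$. Define

$$h_f(\xi)=\sup_{u\in\mathcal G_\partial}\langle\mathrm{Ad}_uf,\xi\rangle_\partial\ \in\ (-\infty,+\infty].$$

**Theorem 2.** *Let $0<\sigma\le1/2$ and $f\in H^{-\sigma}$.*

1. *The closure $\overline{[f]}$ is convex and contains $f_{\mathfrak z}$. It equals $\{f':\langle f',\xi\rangle_\partial\le h_f(\xi)\text{ for all }\xi\in H^\sigma\}$.*
2. *If $f\in L^{q}$ with $q=2/(1+\sigma)$, then*
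$$\overline{[f]}=\{f'\in L^q:\ f'(x)\in\operatorname{conv}(\mathrm{Ad}_Gf(x))\text{ for almost every }x\}. \tag{7}$$
3. *The closure of $\Phi^{[f]}$ is the union of the sectors $\Phi^{[f']}$ with $f'\in\overline{[f]}$.*
4. *A nonempty sector with $f_{\rm ss}\ne0$ is not locally closed in $\Phi_\sigma$. In particular, it is not an embedded submanifold of $\Phi$.*

Let $\lambda(v)$ be the representative of $v\in\mathfrak g$ in a fixed closed Weyl chamber. By Kostant's convexity theorem [16], the condition in (7) says that $\lambda(f'(x))$ lies in the convex hull of the Weyl orbit of $\lambda(f(x))$. For $\mathrm U(N)$ this is majorization of eigenvalues. For $\mathrm{SU}(2)$ it reads $|f'|\le|f|$.

**Averaging over frequencies.** Fix a smooth embedding $X:\partial R\to\mathbb R^m$. For $\Lambda\ge1$, let $\mathrm{Av}_\Lambda$ denote the normalized average over $n\in\mathbb R^m$ with $|n|\le\Lambda$. For a complexified flux, set

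$$b_\Lambda(f)^2=\mathrm{Av}_\Lambda\,\|e^{in\cdot X}f\|^2_{H^{-\sigma}}.$$

**Lemma 5.** *For $0<\sigma\le1/2$, one has $b_\Lambda(f)\lesssim\|f\|_{H^{-\sigma}}$ uniformly in $\Lambda$, and $b_\Lambda(f)\to0$ as $\Lambda\to\infty$.*

*Proof.* Put $\alpha=\sigma+(m-2)/2$, so that $2\alpha<m$. Since $\sigma>0$, the trace map $H^\alpha(\mathbb R^m)\to H^\sigma(\partial R)$ is bounded and onto. By duality, the pushforward $F=X_*f$ satisfies

$$\|f\|^2_{H^{-\sigma}}\asymp\int|\hat F(k)|^2(1+|k|)^{-2\alpha}\,\mathrm d^mk.$$

Multiplying $f$ by $e^{in\cdot X}$ translates $\hat F$ by $n$. Moreover,

$$\mathrm{Av}_\Lambda\,(1+|k+n|)^{-2\alpha}\lesssim(\Lambda+|k|)^{-2\alpha}.$$

For $|k|\ge2\Lambda$ this holds because $|k+n|\ge|k|/2$. For $|k|\le2\Lambda$, the left side is at most a constant times

$$\Lambda^{-m}\int_{|y|\le3\Lambda}|y|^{-2\alpha}\,\mathrm d^my\ \lesssim\ \Lambda^{-2\alpha}.$$

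Thus $b_\Lambda(f)^2\lesssim\int|\hat F(k)|^2(\Lambda+|k|)^{-2\alpha}\mathrm d^mk$. The bound follows, and dominated convergence gives the limit. ∎

**Convexity.** Let $\Gamma$ be the group generated by the exponentials of smooth $\mathfrak g$-valued functions on $\partial R$. It is dense in $\mathcal G_\partial$, so $\Gamma f$ is dense in $[f]$.

Let $\gamma:(\mathbb R/2\pi\mathbb Z)\times\partial R\to G$ be smooth, with $\gamma(0,\cdot)\in\mathcal G_\partial$. Put $u_n(x)=\gamma(n\cdot X(x),x)$. Scaling $n$ to zero shows that $u_n\in\mathcal G_\partial$. Expand

$$\mathrm{Ad}_{\gamma(\theta,x)}=\sum_{\ell\in\mathbb Z}e^{i\ell\theta}M_\ell(x).$$

The $M_\ell$ decay rapidly in every $C^k$ norm, so $\sum_\ell\|M_\ell f\|_{H^{-\sigma}}<\infty$. Minkowski's inequality gives

$$\Big(\mathrm{Av}_\Lambda\|\mathrm{Ad}_{u_n}f-M_0f\|^2_{H^{-\sigma}}\Big)^{1/2}\le\sum_{\ell\ne0}b_{|\ell|\Lambda}(M_\ell f).$$

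By Lemma 5 and dominated convergence, the right side tends to zero as $\Lambda\to\infty$. For each $\Lambda$, some $n$ does at least as well as the average. Hence

$$M_0f=\frac1{2\pi}\int_0^{2\pi}\mathrm{Ad}_{\gamma(\theta,\cdot)}f\,\mathrm d\theta\ \in\ \overline{[f]}. \tag{8}$$

Now take $v_0,v_1\in\Gamma$ and $0<t<1$. Join $v_0$ to $v_1$ by a smooth homotopy. Let $\gamma$ rest at $v_0$ for a fraction $1-t-\epsilon$ of its period, rest at $v_1$ for a fraction $t-\epsilon$, and traverse the homotopy in between.

The fluxes along the homotopy form a bounded set that does not depend on $\epsilon$. Letting $\epsilon\to0$ in (8) gives

$$(1-t)\mathrm{Ad}_{v_0}f+t\,\mathrm{Ad}_{v_1}f\in\overline{[f]}.$$

So $\overline{[f]}$ is convex. It contains the Haar average $\int_G\mathrm{Ad}_gf\,\mathrm dg=f_{\mathfrak z}$, and the Hahn–Banach theorem gives its description by $h_f$. This proves part 1.

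**Pointwise majorization.** Let $f\in L^q$ and $\xi\in L^{q'}$, with $1<q\le2$ and $q'$ the conjugate exponent. Then

$$h_f(\xi)=\oint\max_{g\in G}\big(\mathrm{Ad}_gf(x),\xi(x)\big). \tag{9}$$

Only the inequality "$\ge$" needs proof. Choose a finite $\epsilon$-net $\exp Y_1,\dots,\exp Y_r$ in $G$. Let $Y(x)$ be the first $Y_i$ that maximizes $(\mathrm{Ad}_{\exp Y_i}f(x),\xi(x))$. The measurable map $\exp Y$ attains the right side of (9) up to an error $O(\epsilon)\oint|f||\xi|$. Approximate $Y$ almost everywhere by smooth functions. Dominated convergence, with bound $|f||\xi|$, then proves (9).

Call $B$ the right side of (7). It is convex, closed and bounded in $L^q$, hence weakly compact. For $q=2/(1+\sigma)$, the Sobolev embedding $H^\sigma\subset L^{q'}$ gives $L^q\subset H^{-\sigma}$. So $B$ is closed in $H^{-\sigma}$, and it contains $\overline{[f]}$. Conversely, (9) shows that every $f'\in B$ satisfies the inequalities of part 1. This proves part 2.

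**From fluxes to sectors.** Let $p=(A,E,\psi)$ have flux $f$ and irreducible connection, so that $\mathfrak k=\mathfrak z$. If $f'_{\mathfrak z}=f_{\mathfrak z}$, Lemma 2(2) gives a unique $\varphi\in\mathfrak k^\perp$ with

$$\langle\mathrm D_A\varphi,\mathrm D_A\xi\rangle=\langle f'-f,\xi\rangle_\partial\qquad\text{for all }\xi\in H^1 .$$

The point

$$T_p(f')=(A,\ E+\mathrm D_A\varphi,\ \psi) \tag{10}$$

is on shell, has flux $f'$, and depends continuously on $f'$. Also $T_p(f)=p$. For $f'\in[f]$, this is the finite form of the Singer–DeWitt flux rotations of [1].

**Lemma 6.** *Let $0\le\sigma\le1/2$, and let $f_n\to f$ in $H^{-\sigma}$, all with the same central part. Then every point with flux $f$ is a limit in $\Phi_\sigma$ of points whose flux is one of the $f_n$.*

*Proof.* By Lemma 4, the point is a limit of points $p$ with flux $f$ and irreducible connection. Each such $p$ is the limit of $T_p(f_n)$. ∎

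The central part is constant on $\overline{[f]}$. Lemma 6 therefore gives one inclusion in part 3, and continuity of the flux gives the other.

For part 4, put $f_t=f_{\mathfrak z}+tf_{\rm ss}$ with $0\le t<1$. By convexity, $f_t\in\overline{[f]}$. Suppose $f_t=\mathrm{Ad}_uf$. Then $(\mathrm{Ad}_u-t)f_{\rm ss}=0$. Since $\mathrm{Ad}_u$ is pointwise orthogonal, $\mathrm{Ad}_u-t$ has an inverse of class $H^{3/2}$, which forces $f_{\rm ss}=0$. Therefore

$$f_{\rm ss}\ne0\quad\Longrightarrow\quad f_t\notin[f]\ \text{ for }0\le t<1. \tag{11}$$

Choose $p$ with flux $f$ and irreducible connection. As $t\to1$, the points $T_p(f_t)$ tend to $p$. They lie in the closure of the sector but not in the sector. This completes the proof of Theorem 2.

## 5 Which Casimirs survive

Call a real function on $\Phi_\sigma$ a *Casimir* if it is constant on each sector. Such functions label the sectors in [3]. For smooth fields, the standard examples are smearings of invariant polynomials in $f$.

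**Theorem 3.**

1. *For $0<\sigma\le1/2$, every continuous Casimir on $\Phi_\sigma$ depends only on $f_{\mathfrak z}$.*
2. *Let $0<\sigma\le1/2$, and let $G$ be semisimple and nontrivial. Then:*
   - *(a) every sector is nonempty and has the vacuum $(0,0,0)$ in its closure;*
   - *(b) the points whose sector is dense in $\Phi_\sigma$ form a dense $G_\delta$ set;*
   - *(c) no Borel map from $\Phi_\sigma$ to a Polish space has the sectors as its nonempty level sets.*
3. *For $\sigma=0$, the closure of $[f]$ is $\{f':\lambda(f')=\lambda(f)\text{ a.e.}\}$. Two points of $\Phi_0$ are separated by a continuous Casimir exactly when their profiles $\lambda(f)$ differ.*

By 2(a), the YM energy $\frac12\int(|E|^2+|F_A|^2)$ has infimum zero on every sector of a semisimple theory.

**Continuous Casimirs.** If $\Phi^{[f]}$ is nonempty, then so is $\Phi^{[f_{\mathfrak z}]}$, by Lemma 4 and (10). By Theorem 2, the second sector lies in the closure of the first. A continuous Casimir takes the same value on both, which proves part 1.

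Now let $G$ be semisimple. Lemma 4 provides an irreducible connection $A$. The map $s=T_{(A,0,0)}$ is then a continuous section of the flux map over all of $H^{-\sigma}$, so every sector is nonempty. Since $f_{\mathfrak z}=0$, Theorem 2 gives 2(a).

**The generic sector is dense.** Write $\mathfrak g=\bigoplus_i\mathfrak g_i$ as a sum of simple ideals. For unit vectors $v,w\in\mathfrak g_i$, the function $g\mapsto(\mathrm{Ad}_gv,w)$ has mean zero. By irreducibility it is not identically zero. Its maximum is thus positive, and by compactness it is at least some $\kappa>0$ independent of $v$, $w$ and $i$.

The simple factors rotate independently. Hence, for all $v,w\in\mathfrak g$,

$$\max_g(\mathrm{Ad}_gv,w)\ge\kappa\sum_i|v_i||w_i|\ge\kappa\,|w|\min_i|v_i|.$$

In other words, $\operatorname{conv}(\mathrm{Ad}_Gv)$ contains the ball of radius $\kappa\min_i|v_i|$ around $0$.

Let $\mathcal V\subset H^{-\sigma}$ be nonempty and open. I claim that the open set $\mathcal G_\partial\mathcal V$ is dense. Take a smooth $f_1\in\mathcal V$, any smooth $f_0$, and $\epsilon>0$. Choose a constant $Y\in\mathfrak g$ with

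$$\min_i|Y_i|\ge\sup|f_0|+\kappa^{-1}\sup|f_1|.$$

Since $0\in\overline{[Y]}$, there is a $u\in\Gamma$ with $\|\mathrm{Ad}_uY\|_{H^{-\sigma}}<\epsilon$. Put $f=f_0+\mathrm{Ad}_uY$. At every point, each simple component of $f$ has length at least $\kappa^{-1}\sup|f_1|$. By (7), $f_1\in\overline{[f]}$, and so $f\in\mathcal G_\partial\mathcal V$. As $f$ is within $\epsilon$ of $f_0$, the claim follows.

The fluxes with dense orbit are the intersection of the sets $\mathcal G_\partial\mathcal V$ over a countable base. By Baire's theorem they form a dense $G_\delta$ set. Its preimage in $\Phi_\sigma$ is a $G_\delta$ set, dense by Lemma 6. By Theorem 2(3), this preimage is the set of points with dense sector. This proves 2(b).

**No Borel labels.** I use the topological zero–one law [17, Theorem 8.46]. If a group acts by homeomorphisms on a Polish space and has a dense orbit, then every invariant Borel set is meagre or comeagre. It follows that an invariant Borel map to a Polish space is constant on a comeagre set.

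Suppose a map as in 2(c) existed. Composing it with $s$ would show that a single orbit $[f]$ is comeagre in $H^{-\sigma}$, necessarily with $f\ne0$. Its homeomorphic image $[f/2]$ would be comeagre too. But these two orbits are disjoint by (11). This proves 2(c).

**The threshold.** Let $\sigma=0$. The map $f\mapsto\lambda(f)$ is invariant and continuous on $L^2$. If $\lambda(f')=\lambda(f)$ almost everywhere, then (9) gives $h_f(f')=\|f\|^2_{L^2}$. Therefore

$$\inf_u\|\mathrm{Ad}_uf-f'\|_{L^2}^2=2\|f\|_{L^2}^2-2h_f(f')=0.$$

This identifies $\overline{[f]}$. By Lemma 6, continuous Casimirs on $\Phi_0$ depend only on $\lambda(f)$. The continuous Casimirs $\langle\lambda(f),\eta\rangle_\partial$, with $\eta$ smooth, separate distinct profiles. This completes the proof of Theorem 3.

## 6 Conclusions

The symplectic form found in [1] extends to every flux and every configuration of finite energy. Reducible configurations are described exactly by a symplectic quotient with a compact group. Those with reducible connection are nowhere dense in each sector, which justifies their omission in [1, 3] as a statement about generic fields.

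The separation between sectors is more fragile. Abelian flux sectors are closed and labelled by continuous observables. For a semisimple group, a generic sector comes arbitrarily close to every on-shell configuration, so no energy-continuous observable can serve as a label. This does not contradict [1, 3], whose smooth topology lies above the $L^2$ threshold of Theorem 3. It shows that their non-Abelian labels require short-distance control of the flux that the energy does not provide.

These results are classical and concern three space dimensions. I have proved local finiteness and the frontier condition for the strata, but not a local cone structure. Whether electric centres survive in continuum quantum theory is a separate question, discussed in [18] and, for Abelian theories with matter, in [19]. Theorem 3 does not settle it, but it shows that the Abelian and non-Abelian cases already differ before quantization.

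## A Appendix

### A.1 The slice: proof of Lemma 2

*Properness.* Suppose that $A_n$ and $B_n=A_n^{g_n}$ converge in $H^1$. The identity

$$\mathrm dg_n=g_nB_n-A_ng_n$$

bounds $g_n$ in $W^{1,6}$, so a subsequence converges uniformly. The identity then gives convergence in $W^{1,6}$, and its derivative gives convergence in $H^2$. The action on $\mathcal A$ is thus proper, and $K$ is compact.

*Part 1.* The elements of $K$ are the covariantly constant matrix functions in $\mathcal G$. Near $1$, a function is covariantly constant if and only if its logarithm is. So $K$ is a Lie subgroup whose Lie algebra is the kernel of $\mathrm D$ in $H^2$.

This is also the kernel in $H^1$. Indeed, $\mathrm d\xi=-[A_0,\xi]$ puts $\xi$ successively in $W^{1,3}$, $W^{1,4}$ and $H^2$. Finally, for $k,k'\in K$ the pointwise norm $|k-k'|$ is constant, so evaluation at $x_0$ is injective.

*Part 2.* One has

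$$\|\mathrm d\xi\|_{L^2}\lesssim\|\mathrm D\xi\|_{L^2}+\|A_0\|_{L^6}\|\xi\|_{L^3},$$

and the embedding $H^1\subset L^3$ is compact. This gives the estimate on $\mathfrak k^\perp$, and with it the orthogonal splitting of $\mathcal E$.

Let a subscript $s$ denote the normal component at $\partial R$. Consider the operator

$$H^2\to L^2(R)\times H^{1/2}(\partial R),\qquad\xi\mapsto(\mathrm D^i\mathrm D_i\xi,\ \mathrm D_s\xi).$$

Multiplication by $A_0$ is compact from $H^2$ to $H^1$, and from $H^1$ to $L^2$. The operator is therefore a compact perturbation of the ordinary Neumann problem, and has index zero.

By Green's formula its kernel is $\mathfrak k$, and its range lies in

$$\{(\alpha,\beta):\ \langle\alpha,\chi\rangle=\langle\beta,\chi\rangle_\partial\text{ for all }\chi\in\mathfrak k\}.$$

This space has codimension $\dim\mathfrak k$, so it equals the range. It contains $(\mathrm D^ib_i,b_s)$ for every $b\in H^1$. Hence $\mathcal A=\mathcal S\oplus\mathrm DH^2$. The orthogonal projection onto $\mathcal E_{\rm rad}$ thus maps the dense subspace $H^1$ onto $\mathcal S$, which proves density.

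*Part 3.* The splitting of $\mathcal A$ and the inverse function theorem make the map a local diffeomorphism at $[0,1]$. By equivariance, it is a local diffeomorphism on $U\times_K\mathcal G$ for small $U$.

If it failed to be injective for arbitrarily small $U$, there would be distinct points $[a_n,g_n]$ and $[a'_n,1]$ with the same image and $a_n,a_n'\to0$. By properness, a subsequence of $g_n$ converges to an element of $K$. Both points then tend to $[0,1]$, contradicting local injectivity. ∎

### A.2 Multiplicities: proof of Lemma 3

Let $\tau$ be an irreducible representation of $K$, real for $\mathfrak g$-valued fields and complex for matter. The projector onto the $\tau$-isotypic component is an integral over $K$ against the character of $\tau$. Since $K$ acts pointwise, this projector is multiplication by an $H^2$ family of projectors $P_\tau(x)$.

The rank of $P_\tau(x)$ is continuous in $x$, hence constant. So only the finitely many types present at $x_0$ occur. An isotypic vector generates a finite sum of copies of $\tau$. This proves part 1.

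For part 2, it suffices to show that each type that occurs has infinite multiplicity. For matter this is clear, since $P_\tau$ commutes with multiplication by smooth scalar functions.

Suppose that $P_\tau\ne0$ on $\mathfrak g$ and that $P_\tau\mathcal S$ is finite-dimensional. By density, so is $P_\tau\mathcal E_{\rm rad}$. In an interior chart choose $v=\beta P_\tau Y\neq0$, with $\beta$ a bump function and $Y\in\mathfrak g$. Put

$$E_n=\sin(nx^1)\,v\,\partial_2,\qquad\text{so that}\qquad \mathrm D\cdot E_n=\sin(nx^1)\,\mathrm D\cdot(v\,\partial_2).$$

Both sequences tend weakly to zero in $L^2$. By compactness, $\mathrm D\cdot E_n\to0$ in the dual of $H^1$. By Lemma 2(2), the Coulombic part of $E_n$ then tends to zero in $L^2$.

The radiative part of $E_n$ tends weakly to zero in the finite-dimensional space $P_\tau\mathcal E_{\rm rad}$, hence also in norm. But $\|E_n\|_{L^2}$ does not tend to zero, a contradiction. ∎

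### A.3 Reduction by a compact group

The following is the standard argument from finite dimensions, arranged so that it needs only weak non-degeneracy and no Darboux theorem.

**Proposition A.** *Let a compact Lie group $K$ act smoothly and symplectically on a symplectic Hilbert manifold $(\mathcal N,\omega)$, with equivariant moment map $\mu$. For a closed subgroup $H$, put $Z_H=\{y\in\mu^{-1}(0):K_y=H\}$ and $Q=N_K(H)/H$. Then $K\cdot Z_H$ is a submanifold, and $\omega$ induces a symplectic form on the Hilbert manifold $(K\cdot Z_H)/K=Z_H/Q$.*

*Proof.* Averaging a chart linearizes the action of $H$ near a fixed point. So the fixed set $\mathcal N^H$ is a submanifold. It is symplectic, because $\omega(v,w)=\omega(v,\int_Hhw\,\mathrm dh)$ for every $H$-fixed vector $v$.

By the slice theorem, the set $\mathcal N_H$ of points with stabilizer exactly $H$ is open in $\mathcal N^H$. Its saturation is a submanifold, diffeomorphic to $\mathcal N_H\times_{N_K(H)}K$. The group $Q$ acts freely on $\mathcal N_H$, and its Lie algebra is $\mathfrak q=(\mathfrak k/\mathfrak h)^H$.

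On $\mathcal N_H$, the values of $\mu$ are $H$-invariant. Also $\mu|_{\mathfrak h}$ is locally constant there, since $\mathfrak h$ acts trivially. Near its zeros, $\mu|_{\mathcal N_H}$ therefore takes values in $\mathfrak q^*$ and is a moment map for $Q$. Freeness and non-degeneracy make it a submersion.

Hence $Z_H$ is a submanifold, with tangent space $(\mathfrak q\cdot y)^\omega$ at $y$, and $K\cdot Z_H$ is a submanifold too. A finite-dimensional subspace of a weakly symplectic space equals its double orthogonal. So the kernel of $\omega$ on $T_yZ_H$ is exactly $\mathfrak q\cdot y$, and the free quotient $Z_H/Q$ is symplectic. ∎

### A.4 The frontier condition with matter

I use the following consequence of the Marle–Guillemin–Sternberg normal form [4, Section 2]. Let a compact group $C$ act on a finite-dimensional symplectic manifold, with an equivariant moment map vanishing at $v$. Let $Z$ be the zero set of the quadratic moment map of $C_v$ on $(\mathfrak c\cdot v)^\omega/(\mathfrak c\cdot v)$. Then a neighbourhood of the orbit of $v$ in the zero level is equivariantly homeomorphic to a neighbourhood of the zero section in $Z\times_{C_v}C$.

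**Proposition B.** *If one point of $\Phi^{[f]}_{(H)}$ lies in the closure of $\Phi^{[f]}_{(L)}$ in the leaf topology, then all of them do.*

*Proof. Step 1: a condition on the groups.* Let $p=(A,E,\psi)$ have flux $f$ and stabilizer $H$, and lie in the closure of $\Phi^{[f]}_{(L)}$. Fix a convex chart of $[f]$ around $f$ in which $H$ acts linearly.

By the slice theorem, there is a point $p'=(A',E',\psi')$ of type $(L)$ whose flux $f'$ lies in this chart and whose stabilizer is contained in $H$. Rename that stabilizer $L$. Put $C=C(L)$ as in (6), and $H'=C\cap H$.

The group $C$ fixes $A$, $E$, $f$, $A'$, $E'$ and $f'$. Hence $C_\psi=H'$ and $C_{\psi'}=L$. For $\chi\in\mathfrak h'$ one has $\chi\psi=0$ and $\mathrm D_A\chi=\mathrm D_{A'}\chi=0$. Equation (2) then gives

$$\langle f,\chi\rangle_\partial=0,\qquad\langle\rho(\psi'-\psi),\chi\rangle=\langle\rho(\psi'),\chi\rangle=\langle f',\chi\rangle_\partial .$$

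Up to sign, the function $\langle\cdot,\chi\rangle_\partial$ on $[f]$ is the Hamiltonian of $\chi$. It is therefore critical at every $H'$-fixed point. The segment from $f$ to $f'$ in the chart consists of such points, so $\langle f',\chi\rangle_\partial=0$. Thus $w=\psi'-\psi$ satisfies

$$H'_w=L,\qquad\rho(w)|_{\mathfrak h'}=0. \tag{12}$$

This condition no longer refers to $p$.

*Step 2: the condition suffices.* Let $p_1$ be any point of the sector with stabilizer $H$. Call its matter field $\psi_1$ and its flux $f_1$. As before, $C$ fixes $f_1$, and $C_{\psi_1}=H'$.

By Lemma 4, $p_1$ is a limit of points $p_2$ with the same $\psi_1$ and $f_1$, whose connection has stabilizer $C$ and whose full stabilizer is $H'$. It suffices to approximate each $p_2$. Centre the slice at its connection, so that $K=C$ and $p_2=j(0,e,\psi_1,f_1)$. With $a=0$ and with $e$ and $f_1$ fixed, equation (5) becomes

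$$\nu(\psi):=\rho(\psi)|_{\mathfrak c}-f_1|_{\mathfrak c}=0.$$

Since $f_1$ is $C$-invariant, $\nu$ is an equivariant moment map on $\Psi$, and it vanishes at $\psi_1$.

Let $V$ be the complex $C$-module generated by $\psi_1$. By Lemma 3, $V^\perp$ contains a unitary copy $V'$ of the complex $C$-module generated by $w$. Let $w'\in V'$ correspond to $w$.

Apply the normal form to the finite-dimensional space $V\oplus V'$ at $\psi_1$. The symplectic slice contains $V'$. By (12), $tw'$ lies in $Z$, and its stabilizer is $L$ for $t\ne0$. Hence there are $\psi_t\to\psi_1$ with $\nu(\psi_t)=0$ and $C_{\psi_t}=L$.

Both $e$ and $f_1$ are $L$-invariant. So the points $j(0,e,\psi_t,f_1)$ lie in the sector, have stabilizer $L$, and converge to $p_2$. ∎

## References

[1] A. Riello, *Symplectic reduction of Yang-Mills theory with boundaries: from superselection sectors to edge modes, and back*, SciPost Phys. **10**, 125 (2021), arXiv:2010.15894.

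[2] H. Gomes and A. Riello, *The quasilocal degrees of freedom of Yang-Mills theory*, SciPost Phys. **10**, 130 (2021), arXiv:1910.04222.

[3] A. Riello and M. Schiavina, *Hamiltonian gauge theory with corners: constraint reduction and flux superselection*, arXiv:2207.00568.

[4] R. Sjamaar and E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. **134**, 375 (1991).

[5] J. M. Arms, *The structure of the solution set for the Yang-Mills equations*, Math. Proc. Cambridge Philos. Soc. **90**, 361 (1981).

[6] J. Śniatycki, G. Schwarz and L. Bates, *Yang-Mills and Dirac fields in a bag, constraints and reduction*, Commun. Math. Phys. **176**, 95 (1996).

[7] T. Diez and G. Rudolph, *Singular symplectic cotangent bundle reduction of gauge field theory*, arXiv:1812.04707.

[8] T. Diez and G. Rudolph, *Symplectic reduction in infinite dimensions*, arXiv:2409.05829.

[9] V. Guillemin and S. Sternberg, *Symplectic Techniques in Physics*, Cambridge University Press (1984).

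[10] W. Kondracki and J. Rogulski, *On the stratification of the orbit space for the action of automorphisms on connections*, Dissertationes Math. **250** (1986).

[11] L. C. Young, *Lectures on the Calculus of Variations and Optimal Control Theory*, Saunders (1969).

[12] A. M. Bloch, H. Flaschka and T. Ratiu, *A Schur–Horn–Kostant convexity theorem for the diffeomorphism group of the annulus*, Invent. Math. **113**, 511 (1993).

[13] K.-H. Neeb, *A survey on invariant cones in infinite dimensional Lie algebras*, arXiv:1911.02335.

[14] L. A. Harris and W. Kaup, *Linear algebraic groups in infinite dimensions*, Illinois J. Math. **21**, 666 (1977).

[15] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 1–3*, Springer (1989).

[16] B. Kostant, *On convexity, the Weyl group and the Iwasawa decomposition*, Ann. Sci. École Norm. Sup. **6**, 413 (1973).

[17] A. S. Kechris, *Classical Descriptive Set Theory*, Springer (1995).

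[18] H. Casini, M. Huerta and J. A. Rosabal, *Remarks on entanglement entropy for gauge fields*, Phys. Rev. D **89**, 085012 (2014).

[19] G. Araújo-Regado, P. A. Höhn, A. Laddha and B. Tomova, *Longitudinal electric corner modes in continuum quantum gauge theory with matter*, arXiv:2610.41240.
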